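# Non-vanishing modulo $p$ of Hermitian Klingen–Eisenstein Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an imaginary quadratic field and let $r\ge1$. Let $f$ be a cuspidal eigenform of large scalar weight $k$ on $\mathrm U_{r,r}$. We prove that its Klingen–Eisenstein series on $\mathrm U_{r+1,r+1}$, normalized by the standard $L$-value of $f$, does not vanish modulo a prime $p>2k$, provided that the Satake parameters of $f$ at a fixed finite set of primes are generic modulo $p$. It follows that the Eisenstein series is congruent to a cusp form modulo the $L$-value. The degree $r$ is arbitrary, $p$ need not be ordinary, and no hypothesis on Fourier coefficients is made.

## 1. Introduction

A large prime dividing a critical standard $L$-value of a cusp form is expected to give a congruence between its Klingen–Eisenstein series and a cusp form. This goes back to Kurokawa [Ku] and Mizumoto [Mi]; see [BD] for a general conjecture on split groups. The $L$-value divides the constant terms of the normalized Eisenstein series. The difficulty is to show that the series itself is nonzero modulo the prime.

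For $p$-adic families on $\mathrm U_{2,2}$, $\mathrm U_{2,1}$ and $\mathrm U_{3,1}$, statements of this kind are central to the work of Skinner–Urban [SU], Hsieh [Hs] and Wan [Wa]. In general degree, the congruence criteria of Katsurada–Mizumoto [KM] and Takeda [T1] assume a condition on a Fourier coefficient. Takeda [T2] found a formula for the primitive coefficients and used it to check the corresponding condition of [KT] in numerical examples of degree two. In this paper we prove the non-vanishing in every degree.

Let $E$ have discriminant $-D$. Let $N\ge1$ be divisible only by primes that split in $E$, and fix a split prime $q_0\nmid N$. Identify $\mathbb C$ with $\overline{\mathbb Q}_p$, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak P$.

Let $f$ be a cusp form on $\mathrm U_{r,r}$ of even weight $k$ and principal level $N$, which is an eigenform at all primes not dividing $N$. Scale $f$ so that its Fourier coefficients generate $\mathcal O$. Let $[f]$ be its Klingen–Eisenstein series of degree $r+1$ and level $N$. With $f^\dagger$ as in Subsection 2.1, define $\Omega_f$ up to a unit by
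$$
\{(F,f^\dagger): F\text{ an integral cusp form of weight }k\text{ and level }N\}=\Omega_f\mathcal O .
$$
This is the usual quotient of the Petersson norm by the congruence number. Put
$$
L^{\rm alg}(f)=\frac{L^{(N)}(\frac{k+1}2-r,f,\mathrm{St})}{\pi^{2rk-3r^2+r}\,\Omega_f},
\qquad
c_f=\frac{\zeta^{(N)}(k-2r)}{\pi^{k-2r}}\,L^{\rm alg}(f).
$$
Let $\alpha_{w,1},\dots,\alpha_{w,2r}$ be the Satake parameters of $f$ at a prime $w$ of $E$.

**Theorem.** *There is $k_0=k_0(E,r,N,q_0)$ with the following property. Let $k\ge k_0$ and $p>2k$, and assume*
$$
\alpha_{w,i}\not\equiv v\,\alpha_{w,i'}\pmod{\mathfrak P}
\qquad(v\mid q_0D\text{ prime},\ w\mid v,\ i\ne i').
\tag{G}
$$
*Then some Fourier coefficient of $c_f[f]$ does not lie in $\mathfrak P$.*

**Corollary.** *Under the same assumptions, suppose $c_f\in\mathfrak P$. Then the eigenvalues of $[f]$ define a homomorphism to $\mathcal O/c_f$ from the Hecke algebra, away from $Np$, of cusp forms of degree $r+1$, weight $k$ and level $N$. In particular, if $L^{\rm alg}(f)\in\mathfrak P$, then $[f]$ is congruent modulo $\mathfrak P$ to a cuspidal eigenform of the same weight and level.*

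If $f$ is tempered at the primes dividing $q_0D$, then (G) excludes only finitely many $p$. Nothing is assumed about ordinarity, the splitting of $p$, Bernoulli numbers, or the residual Galois image. We do not make $k_0$ explicit, and we do not treat the vector-valued weights used in [KT].

The first Fourier–Jacobi coefficient of $c_f[f]$ is controlled by the standard $L$-values of forms of weight $k-1$. We show that, for certain auxiliary forms, these values have arbitrarily small valuation after a suitable anticyclotomic twist of $p$-power order. This is proved by induction on the weight. Each step loses only the denominator of an Eisenstein series, and Galois representations bound that denominator. On the other hand, if $c_f[f]$ vanished modulo $\mathfrak P$, a local argument would bound the same valuations away from zero.

The formula for Fourier–Jacobi coefficients follows Ikeda [I1], and their use for non-vanishing follows [Hs], [Wa]. The bound for denominators is Ribet's method in the form given by Bellaïche–Chenevier [BC1]. Tame twists of $p$-power order were used by Mazur–Rubin [MR] for Selmer groups and by Kriz–Nordentoft [KN] for $L$-values. The local argument rests on the projectivity of the Gelfand–Graev representation, as in Chan–Savin [CS].

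Section 2 collects facts on integral forms and Galois representations. Section 3 contains the local lemmas and the Fourier–Jacobi formula. Section 4 constructs the auxiliary forms and the twists. Section 5 proves the theorem and the corollary.

### Notation

We use the groups $G_m=\mathrm U_{m,m}$, the compact subgroups $K_{m,v}$ and the Petersson product of [T2, §2]. Put $H=G_r$, $G=G_{r+1}$ and $K_v=K_{r,v}$. We write $K(a)$ and $K_v(a)$ for principal congruence subgroups of $H$. Put
$$
\mathbf m(A)=\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix},\qquad
\mathbf n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix}.
$$

The letter $\Sigma$ denotes a finite set of primes that contains those dividing $D$ but not $p$. A set of primes as a subscript indicates a product over that set, and as a superscript it omits Euler factors. Put $K^1_\Sigma=\prod_{v\in\Sigma}K_v(v)$.

Let $\mathbf e$ be the standard character of $\mathbb A/\mathbb Q$, and $\chi_E$ the quadratic character of $E$. We write $\Gamma_E$ for the absolute Galois group, $c$ for a complex conjugation, $\gamma^c=c\gamma c$, and $\epsilon$ for the cyclotomic character, which has Hodge–Tate weight $1$. The valuation on $\mathcal O$ satisfies $v_p(p)=1$.

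## 2. Preliminaries

### 2.1. Automorphic forms

A form of weight $j$ is a holomorphic automorphic form on $G_m$ of weight $\det^{\lceil j/2\rceil}\boxtimes\det^{\lfloor j/2\rfloor}$. Let $M_j^m(\Sigma)$ be the space of those fixed by $K_{m,v}$ for all $v\notin\Sigma$.

Fix a unitary Hecke character $\xi$ of $E$, unramified outside $D$, with $\xi_\infty(z)=z/|z|$ and $\xi|_{\mathbb A^\times}=\chi_E$. Put $\chi_j=1$ for even $j$ and $\chi_j=\xi$ for odd $j$. As in [T2], put $F^\dagger(g)=\chi_j(\det g)^{-1}\overline{F(\vartheta g\vartheta)}$, where $\vartheta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

The Fourier coefficients of $F$ are the numbers $A_F(g,T)$ of [T2, §4.1], for finite adelic $g$ with $g_p=1$. We call $F$ *integral* if they all lie in $\mathcal O$. This property is preserved by products and by translations away from $p$. By the $q$-expansion principle [La], it suffices to check it for $g=\mathbf m(A)$, and the integral forms of a neat level are the sections of a line bundle on an integral toroidal compactification.

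A linear functional is *integral* if it maps the integral forms in its domain into $\mathcal O$. It is *primitive* if it maps them onto $\mathcal O$.

**Lemma 2.1.** *Let $j>2m$ and $p>m^2$. A form of neat level whose singular Fourier coefficients lie in $\mathcal O$ is the sum of a cusp form and an integral form of that level.*

*Proof.* Its restriction to the toroidal boundary is integral. Lan and Suh [LS, Theorem 4.1] prove that, in this range, the line bundle of cusp forms has no higher cohomology modulo $p$. Hence the restriction extends to an integral form. ∎

### 2.2. Eisenstein series and theta series

Let $P\subset G$ be the Klingen parabolic, with Levi factor $E^\times\times H$. Let $F\in M_j^r(\Sigma)$ be cuspidal, with $j>4r+2$. Consider the smooth functions $\Phi:G_\Sigma\to\mathcal O[H_\Sigma]F$ that are left invariant under the unipotent radical of $P$ and satisfy
$$
\Phi((a,h)g)=\chi_j(\bar a)|a\bar a|^{j/2}\,h\Phi(g).
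$$
Complete $\Phi$ by the spherical sections outside $\Sigma$ and the holomorphic section at infinity. Let $\mathrm{Eis}^\Sigma(F)$ be the $\mathcal O$-module of the resulting Eisenstein series, which converge absolutely.

Their singular Fourier coefficients are unit multiples of Fourier coefficients of the forms $\Phi(g)$. They therefore lie in $\mathcal O$ when $F$ is integral. For a small principal congruence subgroup $U\subset G_\Sigma$, let $[F]_U$ be the series whose section is supported on $PU$ with value $F$ on $U$. It generates $\mathrm{Eis}^\Sigma(F)$ over $\mathcal O[G_\Sigma]$. The series $[f]$ has a section of this kind at the primes dividing $N$ and is spherical elsewhere, as in [T2, §3.2].

For a given $j$, let $\omega$ be the Weil representation of $G_m$ on Schwartz functions of a row vector $x\in\mathbb A_E^m$, with
$$
\omega(\mathbf m(A))\phi(x)=\frac{\chi_j}{\chi_{j-1}}(\det A^*)\,|\det A^*A|^{1/2}\phi(xA),
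\qquad
\omega(\mathbf n(B))\phi(x)=\mathbf e(xBx^*)\phi(x).
$$
By a *theta series* we mean $\theta_\phi(g)=\sum_{x\in E^m}\omega(g)\phi(x)$, where $\phi$ is Gaussian at infinity, standard outside $\Sigma$, and $\mathcal O$-valued at $\Sigma$. Theta series are integral, and multiplication by them takes weight $j-1$ to weight $j$. For a functional $\ell$ in weight $j$, put $(\ell\theta)(F)=\ell(\theta F)$.

### 2.3. Galois representations

At a ramified prime, the Satake parameters of a spherical representation are $x_1^{\pm1},\dots,x_m^{\pm1}$, where the $x_i$ are the values of the inducing characters at a uniformizer. At other primes they are the parameters of the base change. In weight $j$ we twist them by $\chi_j^{\pm1}$ so that the parameters of $\mathrm{Eis}^\Sigma(F)$ are those of $F$ together with $(\mathrm Nw)^{\pm(j-2r-1)/2}$. The Euler factor of $L(s,F,\mathrm{St})$ at $w$ is $\prod_i(1-\alpha_{w,i}(\mathrm Nw)^{-s})^{-1}$.

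Let $F\in M_j^m(\Sigma)$ be a cuspidal eigenform with $j\ge2m$. There is a semisimple representation $\rho_F:\Gamma_E\to\mathrm{GL}_{2m}(\overline{\mathbb Q}_p)$ with the following properties; see [ACC, Theorem 2.3.3 and its proof] and [BC2].

- **(R1)** It is unramified outside $\Sigma\cup\{p\}$, with Frobenius eigenvalues $(\mathrm Nw)^{(j-1)/2}\alpha_{w,i}$. It is compatible with the local Langlands correspondence at split primes, and $\rho_F^c\cong\rho_F^\vee\epsilon^{j-1}$.
- **(R2)** It is crystalline above $p$, with Hodge–Tate weights $0,\dots,m-1,\ j-m,\dots,j-1$.
- **(R3)** It is a sum of character twists of representations attached to regular algebraic conjugate self-dual cusp forms. Hence its restriction to wild inertia at $w\nmid p$ is independent of $p$. Moreover, if an irreducible constituent $V$ satisfies $V^c\cong V^\vee\epsilon^{j-1}$, the corresponding bilinear form on $V$ is symmetric.

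For a finite-order automorphic character $\psi$ of $\mathrm U_1$, write $\psi F=(\psi\circ\det)F$. We view $\psi$ as an anticyclotomic character of $\Gamma_E$, so that $\rho_{\psi F}=\rho_F\otimes\psi$.

## 3. Pullback formula

### 3.1. Local sections

Let $v\ne p$ be split or ramified. Consider an unramified principal series of $G_m(\mathbb Q_v)$ whose parameters are units of $\mathcal O$. Write it as $\mathrm{Ind}_P(\lambda\otimes\Pi)$, where $P$ is now the parabolic with Levi factor $E_v^\times\times G_{m-1}$. Let $u\in\Pi$ and $\Phi^0$ be the spherical vectors.

Attach to the roots $\alpha$ in the unipotent radical $\mathcal N$ the usual monomials $x_\alpha$. For split $v$ these are $x_a/x_b$ with $a<b$ and either $a=1$ or $b=2m$. For ramified $v$ they are $x_1^2$ and $x_1x_i^{\pm1}$ with $i>1$.

**Lemma 3.1.** *Every section $\Phi$ with values in $\mathcal O[G_{m-1}(\mathbb Q_v)]u$ satisfies*
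$$
\prod_\alpha(1-v^{-1}x_\alpha)\,\Phi\in\mathcal O[G_m(\mathbb Q_v)]\Phi^0 .
$$
*The same holds with $\Pi$ replaced by its spherical subquotient.*

*Proof.* Let $w_1$ be the Weyl element of $G_1\subset G_m$, and put $\mathcal N_0=\mathcal N\cap K_{m,v}$. Let $\Phi^1$ be the section supported on $Pw_1\mathcal N_0$ with value $u$ on $w_1\mathcal N_0$. Its translates by $P$ span the sections in question that are supported on the big cell. Translates of the big cell cover $P\backslash G_m$, so it suffices to treat $\Phi^1$.

For $z\in E_v^\times$ contracting $\mathcal N_0$, put $U_z=\int_{\mathcal N_0}nz\,dn$. This operator is a combination of translations with coefficients in $\mathbb Z[1/v]$, and it acts as $z$ on the Jacquet module.

Take the parameters in general position. On the $K_{m-1,v}$-invariants of the normalized Jacquet module, $E_v^\times$ has distinct eigencharacters. They are given by the $x_i^{\pm1}$ in the ramified case, and by the pairs $(x_a,x_b)$ with $a\ne b$ in the split case. The section $\Phi^1$ and the intertwining integral belong to $x_1^{-1}$, respectively $(x_{2m},x_1)$. The Laurent polynomial
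$$
(y-x_1)\prod_{i>1}(y-x_i)(y-x_i^{-1}),
\qquad\text{respectively}\qquad
\prod_{a<2m}(y_1-x_a)\prod_{1<b<2m}(y_2-x_b),
$$
kills all other eigencharacters. On this one, its value is a monomial times $\pm\prod(1-x_\alpha)$.

The intertwining integral sends $\Phi^1$ to $u$. By the Gindikin–Karpelevich formula [Ca, Theorem 3.1], it sends $\Phi^0$ to $\prod\frac{1-v^{-1}x_\alpha}{1-x_\alpha}\,u$. On parahoric invariants, a fixed power of a strictly contracting $U_z$ kills the kernel of the map to the Jacquet module. We obtain an identity
$$
h\,\Phi^0=\prod_\alpha(1-v^{-1}x_\alpha)\,\Phi^1,
$$
where $h$ is a polynomial in the $U_z$ over $\mathbb Z[v^{\pm1/2},x_i^{\pm1}]$. Both sides are Laurent polynomials in the parameters, so the identity always holds. It also passes to subquotients. ∎

**Lemma 3.2.** *Let $I$ be the module of $\mathcal O$-valued vectors in an unramified principal series of $H(\mathbb Q_v)$ with unit parameters. Assume that no ratio of two Satake parameters is congruent to $v$, and that $K_v$ has pro-order prime to $p$. Then $I$ is generated by its spherical vector, and $I/\mathfrak PI$ is irreducible.*

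*Proof.* The first assertion follows from Lemma 3.1 by induction in stages. It applies also to the contragredient. A proper submodule of $I/\mathfrak PI$ has no $K_v$-fixed vector. It is therefore orthogonal to all translates of the dual spherical vector, and so it is zero. ∎

### 3.2. Fourier–Jacobi coefficients

Put
$$
\Lambda^\Sigma(n)=\Gamma(n)(2\pi i)^{-n}L^\Sigma(n,\chi_E^n).
$$
For $2\le n<p-1$ this number lies in $\mathcal O$.

Let $2m<j<p-1$. Let $\varphi$ be an $\mathcal O$-valued section at $\Sigma$ of the degenerate principal series induced from $\chi_j(\det A^*)|\det A^*A|^{j/2}$. Complete it by spherical and holomorphic sections. Let $\mathbf E_m(\varphi)$ be the Siegel Eisenstein series multiplied by $\prod_{a=0}^{m-1}\Lambda^\Sigma(j-a)$.

This form is integral. Indeed, $\varphi$ is a sum of translates of sections supported on the big cell. For such a section the singular coefficients at $\mathbf m(A)$ vanish. By [Sh, §§18–19], each other coefficient is a unit times
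$$
\widehat\varphi(T)\,(\det T)^{j-m}\prod_{v\notin\Sigma}F_v\bigl(T,\chi_E^j(v)v^{-j}\bigr),
$$
where the local factors are evaluated at $A^*TA$ and the Siegel polynomials $F_v$ lie in $\mathbb Z[X]$. The functional equation of $F_p$ [I2, Corollary 3.2] shows that this number lies in $\mathcal O$.

For $n\in\{r,r+1\}$, let $\Omega_n$ be the open orbit of $G_n\times H$ on the Lagrangian subspaces for $G_{n+r}$. It consists of those meeting the space of the second factor trivially. The second factor acts simply transitively on $\Omega_r$. We identify $\Omega_r$ with $H$ through the base point of [T2, §3.1].

Let $\ell$ be a functional on $M_j^r(\Sigma)$ fixed by an open subgroup $U\subset K^1_\Sigma$. Restrict $\mathbf E_{2r}$ to $H\times H$ and put
$$
\mathsf L(\ell)=(1\otimes\ell)\,\mathbf E_{2r}\bigl([K^1_\Sigma:U]\,\mathbb 1_U\bigr)\in M_j^r(\Sigma).
$$
This does not depend on $U$.

**Proposition 3.3.** *Let $4r+2<j<p-1$.*

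1. *The map $\mathsf L$ takes $\mathcal O[H_\Sigma]\ell$ onto $\mathcal O[H_\Sigma]\mathsf L(\ell)$. If $\ell$ is integral, so is $\mathsf L(\ell)$.*
2. *If $\ell=(\,\cdot\,,F^\dagger)$ for a cuspidal eigenform $F$, then*
$$
\mathsf L(\ell)=u_j\,\mathrm{vol}(K^1_\Sigma)\,\frac{L^\Sigma(\frac{j+1}2-r,F,\mathrm{St})}{\pi^{2rj-3r^2+r}}\,F,
$$
*where $u_j\in\mathcal O^\times$ is independent of $F$ and $\Sigma$.*
3. *Let $\ell$ be the pairing with a cusp form. If $\Lambda^\Sigma(j-2r)\,\mathrm{Eis}^\Sigma(\mathsf L(\ell))$ consists of integral forms, then $\mathsf L(\ell\theta)$ is integral for every theta series $\theta$.*

*Proof.* The two factors of $H\times H$ act on $\Omega_r$ by left and right translation, up to a unit-valued character. Together with the integrality of $\mathbf E_{2r}$, this gives (1).

Unfold the pullback of $\mathbf E_{n+r}(\varphi)$ against a cusp form as in [T2, §3]. The local integrals outside $\Sigma$ and at infinity are given in [T2, Propositions 3.1 and 3.2], and their constants do not depend on $n$. The archimedean constant is a unit times $\pi^{r^2}$. If $\varphi$ is supported on $\Omega_n$, the integral at $\Sigma$ is a finite sum. For $n=r$ this proves (2). For $n=r+1$ it gives
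$$
(1\otimes\ell)\,\mathbf E_{2r+1}(\varphi)\in\Lambda^\Sigma(j-2r)\,\mathrm{Eis}^\Sigma(\mathsf L(\ell)).
\tag{3.1}
$$

For a form $F$ of degree $m+1$, let $F^{(1)}$ be its Fourier–Jacobi coefficient of index $1$ in the first coordinate, with the elliptic variables set to zero. It is a form of degree $m$, and it is integral if $F$ is. Put
$$
u(x,t)=\mathbf n\begin{pmatrix}t&0\\0&0\end{pmatrix}\mathbf m\begin{pmatrix}1&x\\0&1_{2r}\end{pmatrix},
\qquad
W(x,g)=\int\varphi(w_1u(x,t)g)\,\mathbf e(-t)\,dt\quad(g\in G_{2r}).
$$
The Lagrangians containing the distinguished isotropic line do not contribute to the coefficient. The others are parametrized by $w_1u(x,t)\gamma$, where $\gamma$ represents their reduction modulo that line. Before normalization, the coefficient of the Siegel Eisenstein series is thus $e^{2\pi}\sum_\gamma\sum_{x\in E^{2r}}W(x,\gamma g)$.

At each place, direct multiplication gives
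$$
W(x,\mathbf m(A)g)=\chi_j(\det A^*)|\det A^*A|^{j/2}W(xA,g),
\qquad
W(x,\mathbf n(B)g)=\mathbf e(xBx^*)W(x,g).
$$
These are the transformation laws of $\omega(g)\phi(x)\,\varphi'(g)$, for a section $\varphi'$ of weight $j-1$.

For $v\notin\Sigma$, invariance under integral $\mathbf n(B)$ in $G_{2r+1}$ shows that $W(x,1)$ is supported on integral $x$. There it equals $1-\chi_E^j(v)v^{-j}$. At infinity, $e^{2\pi}W(x,1)$ is the Gaussian times $\pm(2\pi i)^j/\Gamma(j)$.

At $\Sigma$, let $\phi$ be given, and let $\varphi'$ be supported on $\Omega_r$. Choose a continuous lift $s$ of the support of $\varphi'$ to $G_{2r}$. Define
$$
\varphi(w_1u(x,t)s(y))=\mathbb 1_{\mathbb Z_\Sigma}(t)\,\omega(s(y))\phi(x)\,\varphi'(s(y)),
$$
and extend by zero. This section is smooth and $\mathcal O$-valued, and it has $W(x,g)=\omega(g)\phi(x)\varphi'(g)$. It is supported on $\Omega_{r+1}$, because a vector of the second factor that lies in a Lagrangian also lies in its reduction. The factor $\Lambda^\Sigma(j)$ cancels the local constants, so
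$$
\mathbf E_{2r+1}(\varphi)^{(1)}=\pm\,\theta_\phi\,\mathbf E_{2r}(\varphi').
$$

Take $\phi=\phi_1\otimes\phi_2$ with $\theta_{\phi_2}=\theta$, and let $\varphi'$ be the section defining $\mathsf L(\ell\theta)$. By (3.1), the form $\theta_{\phi_1}\mathsf L(\ell\theta)$ is integral. For the standard $\phi_1$, the series $\theta_{\phi_1}$ has unit constant term at each $\mathbf m(A)$. Dividing the Fourier expansions proves (3). ∎

## 4. Auxiliary forms and anticyclotomic twists

### 4.1. The auxiliary spaces

The choices in this subsection depend only on $E,r,N,q_0$. Fix an odd split prime $q_1\nmid q_0N$. Let $S$ be the set of primes dividing $q_0q_1ND$, and put $K_0=\prod_{v\mid q_0D}K_v$.

For each parity of $j$, let $\theta^0$ be the theta series of the characteristic function of $q_1^a\widehat{\mathcal O}_E^{\,r}$. As $a\to\infty$, it tends to a nonzero constant, uniformly on a Siegel set over any given $\mathbf m(A)$. By reduction theory we can fix $a$ so that the $K(1)$-translates of $\theta^0$ have no common zero on the minimal compactification. Fix a power $D'$ of $D$ such that, for $v\mid D$, the group $K_v(D')$ fixes these translates and lies in the kernel of $\xi\circ\det$.

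**Lemma 4.1.** *For each $v\mid D$ there is an open subgroup $I'_v$ of wild inertia that acts trivially on $\rho_F$ for every cuspidal eigenform $F$ on $H$ of weight $j\ge2r$ and level $K(q_0q_1^bND')$. It is independent of $j$, $b$ and $p$.*

*Proof.* By (R3) we may use $q_1$-adic representations. The eigenvalues of $F$ occur in Betti cohomology with algebraic coefficients. The group $K_{q_1}(q_1)$ is pro-$q_1$. By the Hochschild–Serre spectral sequence, the eigenvalues modulo $q_1$ therefore occur in the cohomology of level $K(q_0q_1ND')$ with constant coefficients. So only finitely many residual representations arise. Each determines the restriction of $\rho_F$ to the pro-$v$ group of wild inertia. ∎

Shrink $I'_v$ so that $\xi$ is trivial on it. Choose a finite-order automorphic character $\eta$ of $\mathrm U_1$, unramified outside $q_1D$, with $\eta^2$ nontrivial on every $I'_v$. Fix $\sigma$ in one of the $I'_v$ with
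$$
\zeta_0:=\eta(\sigma)\ne\pm1 .
$$
Choose also an irreducible cuspidal representation $\tau$ of $K_{q_0}/K_{q_0}(q_0)=\mathrm{GL}_{2r}(\mathbb F_{q_0})$.

For large $b$, let $\mathcal S_j$ be the space of forms $\eta F$, where $F$ has weight $j$, has level $K(q_0q_1^bND')$, and is $\tau$-isotypic. These are cusp forms because $\tau$ is cuspidal. Let $e$ be the idempotent in the Hecke algebra of $K_S$ that projects $M_j^r(S)$ onto $\mathcal S_j$. It commutes with multiplication by the translates of $\theta^0$. The space $\mathcal S_j^\dagger$ has the same description, with $\eta^{-1}$ and another cuspidal representation.

Put $\tau_0=\tau\otimes(\eta\circ\det)$, a representation of $K_0$. Let $B_0$ be the intersection of $K_0$ with the standard Borel subgroup. Then $\omega\otimes\tau_0$ has a nonzero $B_0$-fixed vector:

- At $v\mid D$, take a function of $x$ supported on prescribed valuations with $|x_1|\ll\dots\ll|x_r|\le1$. Let it transform in each coordinate by the character that cancels the action of the diagonal torus.
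- At $q_0$, a partial Fourier transform identifies $\omega$ with an unramified twist of the linear action on functions on $\mathbb Q_{q_0}^{2r}$. The open $B_0$-orbit in $\mathbb F_{q_0}^{2r}$ has as stabilizer a Borel subgroup of $\mathrm{GL}_{2r-1}(\mathbb F_{q_0})$. The restriction of $\tau$ to $\mathrm{GL}_{2r-1}(\mathbb F_{q_0})$ is the Gelfand–Graev representation, which contains the Steinberg representation.

Fix a finite-dimensional $K_0$-stable subspace $W\subset\omega$ and an irreducible $\tau^\sharp\subset W\otimes\tau_0$ having a $B_0$-fixed vector. Both $\tau^\sharp$ and its dual occur in every unramified principal series. Let $e^\sharp$ be the projector onto forms that are $\tau^\sharp$-isotypic and have level $N$ away from $q_0D$.

**Lemma 4.2.** *There are $b$, $j_0>4r+2$ and $p_0$ such that the following hold for $j>j_0$ and $p>p_0$.*

1. *Every integral form in $\mathcal S_j$ is a sum $\sum\theta_iF_i$, with $F_i\in\mathcal S_{j-1}$ integral and $\theta_i$ translates of $\theta^0$.*
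2. *For even $j$, every integral cusp form in the image of $e^\sharp$ is a sum $\sum e^\sharp(\theta_iF_i)$, with $F_i\in\mathcal S_{j-1}$ integral and $\theta_i$ theta series unramified outside $S$.*

*Proof.* Let $X$ be the complex minimal compactification of level $K(q_1N)$. It suffices to prove surjectivity of the corresponding maps of coherent sheaves on $X$. Serre vanishing then gives surjectivity in large weight over $\mathbb C$. The graded modules involved are finitely generated over a ring of modular forms with coefficients in a localization of the integers of a number field [La]. So the cokernels vanish in large weight after inverting finitely many primes.

For (1), the map of sheaves is surjective because the $\theta_i$ have no common zero.

For (2), we may work at level $K_{q_1}(q_1)$ and average afterwards. Let $\mathcal F$ be the sheaf of $\tau^\sharp$-isotypic cusp forms. Let $\mathcal F'\subset\mathcal F$ be generated by the projections of all products $\theta u$, where $u$ is a germ of type $\tau_0$, and both factors have arbitrary level at $q_1$. Since $X$ is noetherian, finitely many $\theta$ and one level suffice. We show that $\mathcal F'=\mathcal F$.

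Let $g\in H(\mathbb A)$ represent an interior point. Suppose that $\phi\in W$ satisfies $\theta_{\phi\otimes\phi'}(g)=0$ for every $\phi'$ at $q_1$. Shrinking the support of $\phi'$ isolates the terms of the series, and strong approximation gives $\phi=0$. Hence the functions $\kappa\mapsto\theta(g\kappa)$ on $K_0$ span all matrix coefficients of $W$. Their products with the matrix coefficients of $\tau_0$ span those of $W\otimes\tau_0$, and in particular those of $\tau^\sharp$. Thus $\mathcal F'=\mathcal F$ in the interior.

A power of the ideal of the boundary therefore kills $\mathcal F/\mathcal F'$. By the Artin–Rees lemma for proper maps [EGA, III.3.3.2], $\mathcal F'$ contains every germ that vanishes to sufficiently high order along the toroidal boundary.

Let $h$ be an analytic germ of $\mathcal F$ at a boundary point. Let $t$ be the scalar $q_1^n$ in the linear factor of the Levi subgroup of that boundary component. For sufficiently divisible $n$, the element $t$ lies in all the level groups away from $q_1$, and $h(tZ)$ is a germ at the same point. Its orders of vanishing are those of $h$ multiplied by $q_1^{2n}$. Since $h$ is cuspidal, $h(tZ)$ lies in $\mathcal F'$ for large $n$.

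Now $h$ is a right translate of this germ by an element of $H(\mathbb Q_{q_1})$. So $h$ is a sum of projections of products $\theta u$ on a cover of deeper level at $q_1$. Taking the trace gives $h\in\mathcal F'$. ∎

Take $\Sigma=S$, and extend functionals on $\mathcal S_j$ by means of $e$. By Proposition 3.3(2), the map $\mathsf L:\mathcal S_{j_0}^\vee\to\mathcal S_{j_0}^\dagger$ is bijective, since the Euler products converge absolutely. It is defined over a number field. Enlarge $p_0$ so that, for $p>p_0$,
$$
\mathsf L:\mathcal S_{j_0}^\vee\to\mathcal S_{j_0}^\dagger\ \text{ identifies integral functionals with integral forms.}
\tag{4.1}
$$
We also arrange that $p_0>(2r+2)^2$, and that no $p>p_0$ divides the class number $h_E$, the order of $\eta$, or the pro-order of $K_{r+1,v}$ for $v\in S$.

Put $k_0=\max(j_0+2,p_0)$. From now on $k$, $p$ and $f$ are as in the theorem.

### 4.2. Selmer groups

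Let $\mathcal R$ be the finite set of residual representations
$$
M=\bar\rho_F\otimes\epsilon^{r+1-j},
$$
where $j_0\le j<k$ and $F$ is an eigenform in $\mathcal S_j$ or $\mathcal S_j^\dagger$. They are defined over a finite field $\mathbb F$.

At $q_0$, the form $F$ is supercuspidal of depth zero. By (R1), $M$ is absolutely irreducible and has no inertia invariants above $q_0$. By Lemma 4.1, $I'_v$ acts on $M$ through $\eta^{\pm1}$. So $M$ has no local cohomology above $q_0D$, and $\sigma$ acts on it by $\zeta_0^{\pm1}$.

Fix $n\ge1$. Call a split prime $q\notin S$ *admissible* if $q\equiv1\pmod{p^n}$ and a Frobenius element above $q$ has the same eigenvalues as $\sigma$ on all $M\in\mathcal R$, on $\bar\rho_f$, and on the reduction of the Galois character of $\xi|\cdot|^{1/2}$. Then $M$ has no local cohomology above $q$. For $w\mid q$ we have, modulo $\mathfrak P$,
$$
\alpha_{w,i}(f)\equiv\pm1,\qquad \xi(w)\equiv\pm1,\qquad \alpha_{w,i}(F)\equiv\pm\zeta_0^{\pm1}.
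\tag{4.2}
$$

Let $\Delta_q\cong\mathbb Z/p^n$ be the quotient of that order of the ring class group of conductor $q$. For a finite set $Q$ of admissible primes, put $\Delta=\prod_{q\in Q}\Delta_q$ and $\Sigma=S\cup Q$.

For a finite $\mathbb F[\Delta]$-module $X$, let $\mathrm{Sel}(M\otimes X)$ consist of the classes that are unramified outside $\Sigma\cup\{p\}$ and, above $p$, are Fontaine–Laffaille [FL] with weights in $[r+1-j,r]$. The group $\mathrm{Sel}(M)$ does not depend on $Q$.

**Lemma 4.3.** *For every $\delta>0$ there are $n$, $Q$, a character $\psi$ of $\Delta$, and $a\in W(\mathbb F)[\psi]$ with $v_p(a)<\delta$, such that the following holds. For every $M\in\mathcal R$ and every finite $W(\mathbb F)[\psi]/p$-module $X$, with $\Delta$ acting by $\psi$, the element $a$ kills $\mathrm{Sel}(M\otimes X)$.*

*Proof.* Let $\mathrm{Sel}_0\subset\mathrm{Sel}$ consist of the classes that are also unramified above $q_1N$. Put $M^*=M^\vee(1)$, and let $\mathrm{Sel}_0(M^*)$ be the dual Selmer group.

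At each of the two embeddings, $M$ has $r$ positive weights. In the Greenberg–Wiles formula the places above $p$ thus contribute $2r$, and the infinite place contributes $-2r$. Hence $\mathrm{Sel}_0(M)$ and $\mathrm{Sel}_0(M^*)$ have the same dimension $d_M$.

*Step 1: the obstruction to lifting.* Let $x$ and $y$ be cocycles representing classes in these two groups. Their cup product is locally trivial, so $x\cup y=dz$ for a cochain $z$. Using bases, choose $z$ bilinear in $(x,y)$. Let $S'\supset S\cup\{p\}$ be a finite set, independent of $n$, outside which all these cochains are unramified.

Let $\lambda_q:\Gamma_E\to\Delta_q\to\mathbb F_p$ be the reduction map. Call an admissible $q\notin S'$ *special* if $\lambda_q$ vanishes on the decomposition groups above $S'$. For a special $q$ with Frobenius element $\gamma$, put
$$
B_q(x,y)=\beta(\gamma)+\beta(\gamma^c),\qquad
\beta(\gamma)=\langle(\gamma-1)^{-1}x(\gamma),y(\gamma)\rangle-z(\gamma).
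$$

Let $\lambda=\sum a_q\lambda_q$, summed over special primes. Suppose that $x$ lifts to a Selmer cocycle $x+\varepsilon x'$ for the twist of $M$ by $1+\varepsilon\lambda$, where $\varepsilon^2=0$. Then $dx'=-\lambda\cup x$, so $x'\cup y-\lambda\cup z$ is a $2$-cocycle. Its local invariants vanish above $S'$ by orthogonality of the local conditions, and they vanish at the unramified places.

Above $q$, write $x=du$. Then $x'-\lambda\cup u$ is a coboundary, so the local class is $\lambda\cup(u\cup y-z)$. The second factor is an unramified cocycle whose value on Frobenius is $\beta$. The reciprocity law gives
$$
\sum_q a_q\kappa_qB_q(x,y)=0,
\tag{4.3}
$$
with nonzero constants $\kappa_q$ depending only on $q$. The two places above $q$ have the same constant, because $c$ acts by $-1$ on both $\lambda_q$ and $\mu_p$.

*Step 2: for nonzero classes $x,y$ over $\overline{\mathbb F}$, some special $q$ has $B_q(x,y)\ne0$.* For $w$ above $S'$, write $w^{h_E}=(b_w)$. Let $L$ be the Galois closure over $\mathbb Q$ of the field generated by $\mu_{p^n}$, the $p$-th roots of all $b_w/\bar b_w$, and the fields cut out by the residual representations in the definition of admissibility. A prime outside $S'$ whose Frobenius element in $\mathrm{Gal}(L/E)$ is $\sigma$ is special.

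The element $\sigma$ is central in $\mathrm{Gal}(L/E)$ and acts on $M$ and $M^*$ by nontrivial scalars. Hence $x$ and $y$ restrict to nonzero equivariant homomorphisms on $\Gamma_L$.

The action of $\sigma$ distinguishes $M$ from $M^*$ and $M^c$. The Fontaine–Laffaille weights distinguish it from $M^{*c}\cong M\epsilon^{j-2r}$, since $p>2k$. So there is $\gamma_1\in\Gamma_L^{\rm ab}\otimes\overline{\mathbb F}$ with $x(\gamma_1)\ne0$ and $y(\gamma_1)=x(\gamma_1^c)=y(\gamma_1^c)=0$. Put
$$
\varpi(\gamma_1,\gamma_2)=\langle x(\gamma_1),y(\gamma_2)\rangle-\langle x(\gamma_2),y(\gamma_1)\rangle .
$$
Since the values of $y$ span $M^*$, the bilinear form $\varpi(\gamma_1,\gamma_2)+\varpi(\gamma_1^c,\gamma_2^c)$ is nonzero.

On $\Gamma_L$ we have $z([\gamma_1,\gamma_2])=-\varpi(\gamma_1,\gamma_2)$. Hence some commutator $\gamma_0$ has $z(\gamma_0)+z(\gamma_0^c)\ne0$. The homomorphisms $x,y$ vanish on commutators. So $\beta(\gamma)+\beta(\gamma^c)$ takes different values at $\sigma$ and $\gamma_0\sigma$. Chebotarev's theorem gives $q$.

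*Step 3: choice of $Q$.* A form of maximal rank in a linear space of bilinear forms over $\overline{\mathbb F}$ has left and right kernels that are orthogonal for every form in the space. By Step 2, the span of the $B_q$ therefore contains a nondegenerate form. Choose at most $\sum d_M^2$ special primes whose forms span this space for every $M$.

For each $w\mid q_1N$, the element $b_w/\bar b_w$ is not a $p$-th power in $E(\mu_{p^n})$. Multiplying $\sigma$ by a suitable element of $p$-power order, we find an admissible $q$ with $\lambda_q(\mathrm{Frob}_w)\ne0$. Let $Q$ consist of all the primes chosen. Its size is bounded independently of $n$.

*Step 4: choice of $\psi$.* Write $\mathbb F[\Delta]=\mathbb F[[T_q]]/(T_q^{p^n})$. The functor $X\mapsto\mathrm{Sel}_0(M\otimes X)$ is left exact, so it equals $\mathrm{Hom}(Y_M,X)$ for a finite module $Y_M$.

Specialize $T_q\mapsto a_qt$, where $a_q=0$ for nonspecial $q$ and the form in (4.3) is nondegenerate. No nonzero class lifts modulo $t^2$. So $Y_M$ specializes to $(\overline{\mathbb F}[t]/t)^{d_M}$. For large $n$, its Fitting ideal therefore contains a series of order at most $d_M$.

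For $w\mid q_1N$, the group $(H^1(I_w,M)\otimes X)^{\mathrm{Frob}_w}$ is killed by a nonzero polynomial of degree at most $2r$ in $\mathrm{Frob}_w\in\Delta$. By Step 3 this is a series of order at most $2r$. Taking products, we obtain a series $g$ of bounded order that kills every $\mathrm{Sel}(M\otimes X)$.

A nonzero series remains nonzero under some substitution $T_q\mapsto t^{p^{e_q}}=(1+t)^{p^{e_q}}-1$. The series over $\mathbb F$ of bounded order form a compact set. So the substitution can be chosen to give $g$ order at most $C$ in $t$, with $C$ independent of $n$. Let $1+t$ be a primitive $p^n$-th root of unity. This defines $\psi$, and $\psi(g)$ lifts to an element of valuation at most $C/((p-1)p^{n-1})$. Take $n$ large. ∎

### 4.3. Denominators

**Proposition 4.4.** *For every $\delta>0$ there are $Q$, $\psi$ and $a\in\mathcal O$ with $v_p(a)<\delta$ such that*
$$
a\,\Lambda^\Sigma(j-2r)\,\mathrm{Eis}^\Sigma(\psi F)
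$$
*consists of integral forms whenever $j_0<j<k$ and $F\in\mathcal S_j^\dagger$ is integral.*

*Proof.* Let $Q,\psi,a_1$ be given by Lemma 4.3, with $v_p(a_1)$ small. We show that we can take $a=a_1^C$, with $C$ independent of these choices.

Fix $j$, and work over a sufficiently large finite extension $\mathcal O'$ of $\mathbb Z_p$. All Hecke algebras are taken at the split primes outside $\Sigma\cup\{p\}$. Let $\mathbb T'$ be the Hecke algebra of $\mathcal S_j^\dagger$ over $W(\mathbb F)$. By Chebotarev's theorem it does not depend on $Q$.

Consider the series $[\psi F]_U$, for integral $F$, modulo integral forms. Let $B$ be the algebra through which the Hecke operators of $G$ act on this module. It is a quotient of $\mathbb T'\otimes\mathcal O'$. By Lemma 2.1 it is also a quotient of the Hecke algebra $\mathbb T$ of cusp forms on $G$ of level $U$. We localize at a maximal ideal of $B$. It suffices to show that $a_1^C\Lambda^\Sigma(j-2r)=0$ in $B$.

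Over $B$, the Galois pseudocharacter of $\mathbb T$ is the sum of the traces of
$$
\rho_1=\epsilon^{j-r-1},\qquad \rho_2=\rho_{\mathbb T'}\otimes\psi,\qquad \rho_3=\epsilon^r .
$$
These are residually absolutely irreducible and distinct. We use the following facts from [BC1, §§1.4, 1.5, 1.8].

- The image $R$ of $\mathbb T[\Gamma_E]$ in the sum of the cuspidal Galois representations is a generalized matrix algebra, with idempotents $e_i$ and fractional ideals $A_{ii'}$. For $i\ne i'$, the product $A_{ii'}A_{i'i}$ maps to zero in $B$.
- For $\{i,i',i''\}=\{1,2,3\}$, put $Y_{ii'}=(A_{ii'}/A_{ii''}A_{i''i'})\otimes B$. Then $\mathrm{Hom}_B(Y_{ii'},X)$ injects into $\mathrm{Ext}^1(\rho_{i'},\rho_i\otimes X)$. The extensions are pushouts of quotients of $Re_{i'}$, so they are Fontaine–Laffaille by (R2).
- The anti-involution $\gamma^\star=\epsilon(\gamma)^{j-1}(\gamma^c)^{-1}$ may be assumed to exchange $e_1$ with $e_3$ and to fix $e_2$. Hence $Y_{32}\cong Y_{21}$.

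*The module $A_{21}\oplus A_{31}$ is faithful.* Otherwise some cuspidal Galois representation has a character constituent lifting $\bar\rho_1$. By (R2), its Hodge–Tate weights are $j-r-1$. This gives Satake parameters of absolute value $v^{(j-2r-1)/2}$ at split primes $v$. A unitary representation of $\mathrm{GL}_{2r+2}(\mathbb Q_v)$ has parameters of absolute value at most $v^{(2r+1)/2}$. This contradicts $j>4r+2$.

*The module $Y_{21}$.* It has at most $d=\max_M\dim\mathrm{Sel}(M)$ generators. Let $\mathfrak m$ be the relevant maximal ideal of $\mathbb T'$, and choose $s$ with $\mathfrak m^s\subset p\mathbb T'_{\mathfrak m}$. Take for $X$ the Pontryagin dual of $B/\mathfrak mB$. Lemma 4.3 gives $a_1Y_{21}\subset\mathfrak mY_{21}$, and hence $a_1^sY_{21}\subset pY_{21}$. When $v_p(a_1^s)<1$, Nakayama's lemma gives $a_1^sY_{21}=0$.

*The module $Y_{31}$.* At a minimal prime where $A_{31}\ne0$, one irreducible constituent $V$ contains both $\bar\rho_1$ and $\bar\rho_3$. It is conjugate self-dual. By (R3), $\star$ is the adjoint for a symmetric form on $V$. The line $e_3\mathrm{End}(V)e_1$ is spanned by the self-adjoint map $x\mapsto\langle x,u\rangle u$, with $u\in e_3V$. So $\star$ is the identity on $A_{31}$.

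It follows that the cocycle $\kappa(\gamma)=\rho_1(\gamma)^{-1}e_3\gamma e_1\in Y_{31}$ satisfies $\kappa(\gamma^c)=-\kappa(\gamma)$. Put $t=j-2r$. The resulting classes extend to $\Gamma_{\mathbb Q}$, with coefficients in the odd character $\chi_E^t\epsilon^{1-t}$. They are trivial at $p$, because a Fontaine–Laffaille extension of $\rho_1$ by $\rho_3$ splits.

Let $Z$ be the dual of the group of classes in $H^1(\mathbb Q,\mathbb Q_p/\mathbb Z_p(\chi_E^t\epsilon^{1-t}))$ that are trivial at $p$ and unramified outside $\Sigma$. Then $Y_{31}$ is a quotient of $Z\otimes B$. By the theorem of Mazur and Wiles [MW], the number of such classes that are unramified also at $\Sigma$ divides $L(1-t,\chi_E^t)$ in $\mathbb Z_p$. Ramification at $v\in\Sigma$ adds a factor dividing $1-\chi_E^t(v)v^{-t}$. Hence $\Lambda^\Sigma(t)\in\mathrm{Fitt}_B(Y_{31})$.

Finally, the ideal $\mathrm{Fitt}_{\mathbb T}(A_{31})\,\mathrm{Fitt}_{\mathbb T}(A_{21}/A_{23}A_{31})$ kills $A_{21}\oplus A_{31}$, so it is zero. The sequence
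$$
Y_{32}\otimes_BY_{21}\to A_{31}\otimes B\to Y_{31}\to0
$$
is exact. The image of that ideal in $B$ therefore contains $a_1^{s(d^2+d)}\Lambda^\Sigma(t)$. ∎

## 5. Non-vanishing and congruences

### 5.1. Twisted $L$-values

Let $e_Q$ be the projector onto $K_Q$-invariants. For $y\in\mathcal S_j^\vee$ and a character $\psi$ of $\Delta$, define a functional on $M_j^r(\Sigma)$ by
$$
y^\psi(F)=[K_Q:K_Q^1]\;y\bigl(e\,e_Q(\psi F)\bigr).
$$
If $y$ is integral, then $y^\psi$ is integral and $y^\psi\equiv y^{\mathbf 1}\pmod{\mathfrak P}$. By Proposition 3.3(2), $\mathsf L(y^\psi)$ lies in $\psi\mathcal S_j^\dagger$, and $\mathsf L$ acts through the twisted standard $L$-values.

**Proposition 5.1.** *For every $\delta>0$ there are $Q$, $\psi$ and $a\in\mathcal O$ with $v_p(a)<\delta$ such that, for $y\in\mathcal S_{k-1}^\vee$, the integrality of $\mathsf L(y^\psi)$ implies that of $ay$.*

*Proof.* Take $Q,\psi,a_1$ from Proposition 4.4, with $v_p(a_1)<\delta/k$. We prove by induction on $j\in[j_0,k-1]$ that $a_1^{j-j_0}y$ is integral whenever $y\in\mathcal S_j^\vee$ and $\mathsf L(y^\psi)$ is integral.

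Let $j=j_0$. The map $y\mapsto\mathsf L(y^{\mathbf 1})$ is the map (4.1) followed by the inverse Euler factors at $Q$. These are integral Hecke operators, and their eigenvalues are units by (4.2). So this map is injective modulo $\mathfrak P$. By Proposition 3.3(1), the map $y\mapsto\mathsf L(y^\psi)$ has the same reduction. This proves the assertion for $j_0$.

Let $j>j_0$, and let $\theta$ be a translate of $\theta^0$. We have $y^\psi\theta=(y\theta)^\psi$. Propositions 4.4 and 3.3(3) show that $\mathsf L((a_1y\theta)^\psi)$ is integral. By induction $a_1^{j-j_0}y\theta$ is integral. By Lemma 4.2(1), so is $a_1^{j-j_0}y$. ∎

### 5.2. Proof of the theorem

Put $\ell=\Omega_f^{-1}(\,\cdot\,,f^\dagger)$. For a set $Q$ of admissible primes, put
$$
\tilde\ell=[K_Q:K_Q^1]\,\ell,\qquad V=\mathcal O[H_Q]\tilde\ell .
$$
All translates of $\tilde\ell$ are integral on the cusp forms in $M_k^r(\Sigma)$. Let $\omega_Q$ be the module of $\mathcal O$-valued Schwartz functions at $Q$, with standard vector $\phi^0$.

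**Lemma 5.2.** *There are a $K_Q^1$-fixed vector $x\in V\otimes\omega_Q$ and an integral spherical Hecke operator $T$ at $Q$ such that*
$$
T(\tilde\ell\otimes\phi^0)=\sum_{\kappa\in K_Q/K_Q^1}\kappa x,
$$
*and such that $T$ is invertible on the integral functionals on $\mathcal S_{k-1}$.*

*Proof.* We may treat one prime $q$ at a time. Then $H_q=\mathrm{GL}_{2r}(\mathbb Q_q)$, and $\omega_q$ is an unramified twist of the space of Schwartz functions on $\mathbb Q_q^{2r}$. Up to this twist, $V\otimes\omega_q$ is an extension of $V$ by the compact induction of $V$ from the mirabolic subgroup.

Apply the Bernstein–Zelevinsky filtration [BZ]. It is given by exact functors over $\mathcal O$, since $q$ is invertible. Its bottom step gives a submodule $\mathcal G\subset V\otimes\omega_q$, which is the Gelfand–Graev representation tensored with the top derivative of $V$. The quotient by $\mathcal G$ is torsion-free. Each of its graded pieces is parabolically induced, with one factor a twist of a derivative $V^{(i)}$, where $0\le i<2r$.

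Let $\mathcal H(X)$ be the Hecke polynomial of $\mathrm{GL}_{2r}(\mathbb Q_q)$, whose roots are the Satake parameters. After inverting $p$, each $V^{(i)}$ has finite length, with parameters among those of $V$. Hence a product $T=\prod\mathcal H(\beta)$ kills the $K_q$-invariants of $(V\otimes\omega_q)/\mathcal G$. Here each $\beta$ is a parameter of $V$ multiplied by powers of $q^{1/2}$ and of $\xi(w)$, for $w\mid q$. By (4.2), every $\beta$ is congruent to $\pm1$, while the roots of $\mathcal H$ on $\mathcal S_{k-1}^\vee$ are congruent to $\pm\zeta_0^{\pm1}$. So $T$ has unit eigenvalues there.

We have $T(\tilde\ell\otimes\phi^0)\in\mathcal G^{K_q}$. As a $K_q$-module, $\mathcal G$ is a direct sum of modules induced from pro-$q$ subgroups. Every $K_q$-fixed vector in such a module is a trace from $K_q(q)$. ∎

*Proof of the theorem.* Suppose that all Fourier coefficients of $c_f[f]$ lie in $\mathfrak P$. Then $a_0^{-1}c_f[f]$ is integral for some nonzero $a_0\in\mathfrak P$. Choose $Q,\psi,a$ as in Proposition 5.1, with $v_p(a)<v_p(a_0)$.

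Let $v\in\Sigma$ with $v\nmid N$. For the section of $[f]$, the product in Lemma 3.1 is the inverse Euler factor at $v$ of $\zeta(k-2r)L(\frac{k+1}2-r,f,\mathrm{St})$. By that lemma and Proposition 3.3(2),
$$
\Lambda^\Sigma(k-2r)\,\mathrm{Eis}^\Sigma(\mathsf L(\tilde\ell))\subset\mathcal O[G_\Sigma]\,c_f[f].
$$
Proposition 3.3 now shows that, for every theta series $\theta$,
$$
a_0^{-1}\mathsf L(\ell'\theta)\ \text{ is integral for all }\ell'\in\mathcal O[H_\Sigma]\tilde\ell .
\tag{5.1}
$$

By (G) and Lemma 3.2, the translates of $\ell$ at the primes dividing $q_0D$ span the full principal series lattice, and its reduction is irreducible. Since $\ell$ is primitive on cusp forms, this reduction injects into the functionals on cusp forms modulo $\mathfrak P$. The lattice contains the dual of $\tau^\sharp$. So there is an $\mathcal O$-combination $\Xi$ of translations at $q_0D$ such that $\Xi\ell$ factors through $e^\sharp$ and is primitive on cusp forms. By Lemma 4.2(2), there is a Schwartz function $\phi$ at $S$ for which
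$$
y_0(F)=(\Xi\ell)(\theta_\phi F)
$$
is a primitive functional on $\mathcal S_{k-1}$.

Define an $H_Q$-equivariant map $J$ from $V\otimes\omega_Q$ to functionals on $M_{k-1}^r(\Sigma)$ by
$$
J(\ell'\otimes\phi')(F)=(\Xi\ell')(\theta_{\phi\otimes\phi'}\cdot eF).
$$
Its values are integral, because $eF$ is cuspidal. By (5.1) and Proposition 3.3(1), $a_0^{-1}\mathsf L$ is integral on its image. Moreover $J(\tilde\ell\otimes\phi^0)=y_0^{\mathbf 1}$.

Let $x$ and $T$ be as in Lemma 5.2. Evaluating the identity of that lemma on $\mathcal S_{k-1}$ shows that $J(x)$ restricts to $Ty_0$. Define $y\in\mathcal S_{k-1}^\vee$ by
$$
y(F)=J(x)(\psi^{-1}F).
$$
Since $\psi\equiv1\pmod{\mathfrak P}$, we have $y\equiv Ty_0$. Hence $y$ is primitive. On the other hand,
$$
y^\psi(F)=\sum_{\kappa\in K_Q/K_Q^1}\psi(\det\kappa)\,J(x)(\kappa F),
$$
so $y^\psi$ lies in the image of $J$. Thus $\mathsf L((a_0^{-1}y)^\psi)$ is integral. By Proposition 5.1, the functional $aa_0^{-1}y$ is integral. This is impossible, because $y$ is primitive and $v_p(a)<v_p(a_0)$. ∎

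### 5.3. Congruences

*Proof of the corollary.* Choose $d$ so that the Fourier coefficients of $d[f]$ generate $\mathcal O$. The theorem gives $d\in c_f\mathcal O$.

The singular coefficients of $[f]$ lie in $\mathcal O$. Apply Lemma 2.1 at level $q_1N$ and average to level $N$. We obtain a cusp form $F$ of level $N$ with $F\equiv d[f]\pmod d$. It is nonzero modulo $\mathfrak P$, and modulo $c_f$ it has the Hecke eigenvalues of $[f]$. This gives the homomorphism to $\mathcal O/c_f$. The Deligne–Serre lifting lemma then gives a congruent cuspidal eigenform.

Finally, $\zeta^{(N)}(k-2r)/\pi^{k-2r}$ lies in $\mathcal O$. So $L^{\rm alg}(f)\in\mathfrak P$ implies $c_f\in\mathfrak P$. ∎

**Remark 5.3.** Let $n>r$ and $k>2(n+r)$. An iterate of the Siegel operator takes the Klingen–Eisenstein series of $f$ in degree $n$ to $[f]$. Under the hypotheses of the theorem, its denominator is therefore also divisible by $c_f$.
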